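\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\begin{document}
\title{Multi-TeV Mass Bounds from Higgs mediated Charged Lepton Flavour Violation in Branco--Grimus--Lavoura Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eighteen of the thirty six Branco--Grimus--Lavoura two Higgs doublet models have flavour changing neutral couplings among the charged leptons. Earlier fits allowed their new scalars to lie well below 1 TeV. We work in the same alignment limit as those fits, with arbitrary scalar masses above 300 GeV subject to tree level unitarity, and bound analytically all terms that can cancel the two loop top quark contribution to $\mu\to e\gamma$. For $1/7\le\tan\beta\le7$ the heavier neutral scalar must lie above 6.5 to 12 TeV in all eighteen models. Tree level processes remove the restriction on $\tan\beta$ in twelve models, with bounds between 1.5 and 8 TeV, and relax it to $\tan\beta\ge0.01$ in three more. Unitarity forces the other new scalars to be almost as heavy. If the two new neutral scalars are degenerate, the threshold of 300 GeV can be lowered to 100 GeV.
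\end{abstract}

\section{Introduction}
A second Higgs doublet is one of the simplest additions to the Standard Model (SM). It appears in theories of spontaneous CP violation \cite{Lee}, in axion models and in supersymmetry \cite{review}. Since the scalar found at the LHC behaves like the SM Higgs boson, the main experimental question for such models is how light the remaining scalars can be.

The answer depends on how flavour changing neutral currents (FCNC) are controlled. They can be forbidden at tree level \cite{GW}. Alternatively, as shown by Branco, Grimus and Lavoura (BGL) \cite{BGL}, a symmetry can fix them in terms of the quark mixing matrix $V$, in the spirit of Minimal Flavour Violation \cite{BBR}. Including the leptons \cite{lept} gives thirty six models. In eighteen of them the charged leptons have FCNC, fixed by the leptonic mixing matrix $U$. These eighteen are the only ones available for Majorana neutrinos \cite{fit}. The fit of Botella {\it et al} \cite{fit}, summarised by Rebelo \cite{Rebelo}, identified the observed Higgs boson with the scalar that has SM couplings, and found allowed regions with new scalars of a few hundred GeV. Even for the more constrained models of types $s$ and $b$, the lower limits were 500--600 GeV \cite{Nebot}. Light BGL scalars were also studied in Ref.~\cite{BDK}.

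It has long been known that two loop diagrams can dominate $\mu\to e\gamma$ \cite{BW,BZ,CHK}, that they probe TeV masses for suitable couplings \cite{IS}, and that $\mu$--$e$ conversion gives complementary information \cite{Paradisi}. Botella, Branco, Nebot and Rebelo \cite{BBNR} applied these diagrams to BGL models with scalar mixing, and stressed that different contributions can cancel. A mass bound therefore requires control of the cancellations.

We obtain this control in the setting of Refs.~\cite{fit,Rebelo}. The loop functions are taken from Refs.~\cite{Ilisie,full}. What is new is an inequality showing that the amplitude can cancel only at extreme values of $\tan\beta$, and the mass bounds that follow when these values are excluded by tree level processes. The bounds are collected in Table~\ref{tab:result}. They follow from closed formulae, without a parameter scan.

\section{Theoretical Framework}
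We denote the observed Higgs boson by $H^0$, with mass $m_h$, and the new scalars by $R$, $I$ and $H^\pm$, with masses $m_R$, $m_I$ and $m_\pm$. As in Refs.~\cite{fit,Rebelo}, $H^0$ and $R$ do not mix. Neutrino masses are neglected, and any heavy neutrinos are taken to decouple. The new Yukawa couplings are
\begin{align}
{\cal L}_Y={}&-\frac1v\sum_{f=u,d,\ell}\bar f\left[(N_f\gamma_R+N_f^\dagger\gamma_L)R+i\eta_f(N_f\gamma_R-N_f^\dagger\gamma_L)I\right]f\nonumber\\
&-\frac{\sqrt2}{v}\left\{H^+\left[\bar u(VN_d\gamma_R-N_u^\dagger V\gamma_L)d+\bar\nu\,U^\dagger N_\ell\gamma_R\,\ell\right]+\mbox{h.c.}\right\},
\end{align}
where $\gamma_{L,R}$ are the chirality projectors and $\eta_d=\eta_\ell=-\eta_u=1$. With $D_f$ the diagonal mass matrices, the BGL symmetry gives \cite{BGL,fit}
\begin{equation}
N_f=(t_\beta-\kappa P_f)D_f ,\qquad t_\beta\equiv\tan\beta,\qquad \kappa\equiv t_\beta+t_\beta^{-1}.
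\end{equation}
Each $P_f$ is a projector of rank one, and $P_u=VP_dV^\dagger$. The models studied here are labelled $(q,\nu_k)$, with $q=u,c,t,d,s,b$ and $k=1,2,3$. The projector in the sector of the quark $q$ selects its mass eigenstate, and $(P_\ell)_{ab}=U_{ak}U_{bk}^*$. In particular
\begin{equation}
(N_\ell)_{e\mu}=-\kappa\,U_{ek}U_{\mu k}^*\,m_\mu ,\qquad \zeta_k\equiv|U_{ek}U_{\mu k}| .
\end{equation}
We write the diagonal coupling of a fermion $f$ as $\xi_fm_f$. Then $\xi_f=t_\beta-\kappa P_{ff}$ and $|\xi_f|\le\kappa$.

The six quark types can be treated together by defining
\begin{equation}
\begin{array}{lll}
y=\cot^2\beta,& p=0,\ 0,\ |V_{td}|^2,\ |V_{ts}|^2&\mbox{for } q=u,\ c,\ d,\ s,\\[2pt]
y=\tan^2\beta,& p=0,\ 1-|V_{tb}|^2&\mbox{for } q=t,\ b,
\end{array}
\end{equation}
and $Y=1+y$. Direct substitution gives
\begin{equation}
\kappa^2=(1+1/y)\,Y,\qquad \kappa\,\xi_t=\pm(1+1/y)(1-pY),
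\label{key}
\end{equation}
with the lower sign for $q=t,b$. Since $p$ is small, the product of the $e\mu$ coupling and the top coupling can be suppressed only if $Y$ is very large.

The scalar potential has a soft breaking term and the quartic part
\begin{equation}
V_4=\tfrac12\lambda_1|\Phi_1|^4+\tfrac12\lambda_2|\Phi_2|^4+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2 .
\end{equation}
One has $m_\pm^2=m_I^2-\lambda_4v^2/2$, and the trace of the CP-even mass matrix is $m_I^2+v^2(\lambda_1c_\beta^2+\lambda_2s_\beta^2)$ \cite{review}. Put $\lambda_h=m_h^2/v^2$ and $\delta=(m_R^2-m_I^2)/v^2$. Absence of mixing means
$\lambda_1c_\beta^2+(\lambda_3+\lambda_4)s_\beta^2=\lambda_2s_\beta^2+(\lambda_3+\lambda_4)c_\beta^2=\lambda_h$. Together with the trace, this gives
\begin{equation}
\lambda_1=\lambda_h+\delta\,t_\beta^2,\qquad \lambda_2=\lambda_h+\delta\,t_\beta^{-2},\qquad \lambda_3+\lambda_4=\lambda_h-\delta .
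\label{lam}
\end{equation}
Up to terms invariant under rotations of the doublets, $V_4$ is then $\frac12\delta(t_\beta|\Phi_1|^2-t_\beta^{-1}|\Phi_2|^2)^2$. In the basis $H_1=c_\beta\Phi_1+s_\beta\Phi_2$, $H_2=s_\beta\Phi_1-c_\beta\Phi_2$, the bracket equals $(t_\beta-t_\beta^{-1})|H_2|^2+(H_1^\dagger H_2+\mbox{h.c.})$. The potential therefore contains $Z_7\,vRH^+H^-$, with
\begin{equation}
Z_7=\delta\,(t_\beta-t_\beta^{-1}),\qquad |\kappa Z_7|=(1+1/y)\,|\delta|\,|y-1| .
\label{z7}
\end{equation}

Stability requires $\lambda_{1,2}>0$. Tree level unitarity \cite{unit}, in the form $|{\rm Re}\,a_0|\le1/2$, requires each of
\begin{equation}
\tfrac32(\lambda_1+\lambda_2)+\sqrt{\tfrac94(\lambda_1-\lambda_2)^2+(2\lambda_3+\lambda_4)^2},\qquad |\lambda_3-\lambda_4|,\qquad |\lambda_3+2\lambda_4|
\end{equation}
to be at most $8\pi$. The first condition gives $\lambda_{1,2}\le\Lambda\equiv8\pi/3$, so by Eq.~(\ref{lam})
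\begin{equation}
-\lambda_h\,\rho<\delta<\Lambda\rho,\qquad \rho\equiv\min(y,1/y).
\label{delta}
\end{equation}
For $\delta\ge0$ the first two conditions imply $\lambda_h+5\delta+\lambda_4\le8\pi$ and $\delta+2\lambda_4-\lambda_h\le8\pi$. Their sum is $m_R^2-m_\pm^2\le\Lambda v^2$. For either sign of $\delta$ the last two imply $3\lambda_4\le16\pi$, which is $m_I^2-m_\pm^2\le\Lambda v^2$. Hence
\begin{equation}
m_R^2,\ m_I^2,\ m_\pm^2\ \ge\ M^2-\Lambda v^2,\qquad M\equiv\max(m_R,m_I),\qquad \Lambda v^2=(713\mbox{ GeV})^2 .
\label{split}
\end{equation}
A lower bound on $M$ is thus a bound on the whole new spectrum.

\section{Confrontation with the experimental results}
We first assume that the three new masses are at least 300 GeV. They are then all at least $\bar m$, where
\begin{equation}
\bar m^2=\max\left\{(300\mbox{ GeV})^2,\ M^2-\Lambda v^2\right\}.
\end{equation}
Only $M\le12$ TeV needs to be considered. The couplings are assumed to be perturbative, and each contribution is kept at the order at which it first appears.

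Table~\ref{tab:obs} lists the observables, each of which is imposed as a sharp limit. In numerical formulae masses are in GeV. We use $v=246.2$, $m_h=125$, $m_W=80.4$, $m_t=163$, $s_W^2=0.23$ and $\alpha^{-1}=137.04$. In the two loop diagrams we use $m_b=3$ and $m_c=0.7$, which are weak scale values rounded up. The central values of $V$ \cite{PDG} give $p\le1.8\times10^{-3}$, and $p\le8\times10^{-5}$ for $q=d$. For the leptons we take
\begin{equation}
\zeta_1\ge0.19,\qquad\zeta_2\ge0.24,\qquad\zeta_3\ge0.09,\qquad|U_{\tau k}|^2\le0.6,
\label{pmns}
\end{equation}
which covers the $3\sigma$ ranges of Ref.~\cite{nufit}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Observable & Upper limit & Main contribution & Quark types\\
\hline
${\rm Br}(\mu\to e\gamma)$ & $1.5\times10^{-13}$ \cite{MEG} & two loops, top quark & all\\
${\rm Br}(K_L\to\mu^\pm e^\mp)$ & $4.7\times10^{-12}$ \cite{BNL} & tree level, $I$ & $u$, $c$\\
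${\rm CR}(\mu\,{\rm Au}\to e\,{\rm Au})$ & $7\times10^{-13}$ \cite{SINDRUM} & tree level, $R$ & $t$, $b$\\
New part of $|M_{12}^D|$ & $7\times10^{-15}$ GeV & tree level, $R$ and $I$ & $d$\\
\hline
\end{tabular}
\end{center}
\caption{Observables used. The first three limits are at 90\% CL. The last is about twice the measured $D^0$--$\bar D^0$ mixing amplitude \cite{PDG}, to allow for a SM term of opposite sign.\label{tab:obs}}
\end{table}

\subsection{The amplitude for $\mu\to e\gamma$}
We normalise the dipole interaction as
\begin{equation}
{\cal L}=\frac{e\,\alpha\,m_\mu}{16\pi^3v^2}\,U_{ek}U_{\mu k}^*\,{\cal A}\;\bar e\sigma^{\mu\nu}\gamma_R\mu\,F_{\mu\nu}+\mbox{h.c.},\qquad
{\rm Br}(\mu\to e\gamma)=\frac32\left(\frac\alpha\pi\right)^3\zeta_k^2\,|{\cal A}|^2 .
\end{equation}
The other chirality is suppressed by $m_e/m_\mu$ and can only raise the rate. The experimental limit becomes
\begin{equation}
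|{\cal A}|\le a_k,\qquad (a_1,a_2,a_3)=(0.0149,\ 0.0118,\ 0.0314).
\label{ak}
\end{equation}

The leading two loop terms of the general two doublet model were computed in Ref.~\cite{full}. The bosonic terms built from gauge vertices are proportional to the $H^0$--$R$ mixing and vanish here. What remains are Barr--Zee diagrams with a fermion loop, or with a scalar loop proportional to $Z_7$. They are linear in the coupling to the external leptons. They can therefore be read from Eqs.~(19), (20), (22) and (24) of Ref.~\cite{Ilisie} by replacing the diagonal muon coupling with $(N_\ell)_{e\mu}$:
\begin{equation}
{\cal A}=\kappa\xi_t\,(T_\gamma+T_Z+T_W)+\kappa Z_7\,(B_\gamma+B_Z-B_W)+{\cal A}_r .
\label{amp}
\end{equation}
The subscripts name the internal gauge boson. The remainder ${\cal A}_r$ contains the one loop term and the loops of lighter fermions.

To display the signs of these functions, put $w=x(1-x)$ and define
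\begin{equation}
K(a,b)=\frac{\ln(a/b)}{a-b}=\int_0^\infty\!\frac{ds}{(s+a)(s+b)},\qquad
\langle F\rangle_{m,m'}=\int_0^\infty\!ds\int_0^1\!dx\,\frac{s\,F(x,s)}{(s+m^2)(s+m'^2)} .
\end{equation}
Note that $K(a,b)$ decreases with $a$, while $aK(a,b)$ increases. Inserting this representation of the logarithm in the formulae of Ref.~\cite{Ilisie} gives
\begin{align}
T_\gamma&=\frac43\left[f\Big(\frac{m_t^2}{m_R^2}\Big)+g\Big(\frac{m_t^2}{m_I^2}\Big)\right],&
T_W&=\frac{3m_t^2}{8s_W^2}\left\langle\frac{(x-\frac13)(1+x)}{m_t^2+(1-x)s}\right\rangle_{m_\pm,m_W},\\
B_\gamma&=\frac{v^2}4\left\langle\frac{w}{m_\pm^2+ws}\right\rangle_{m_R,0},&
B_W&=\frac{v^2}{16s_W^2}\left\langle\frac{xw}{xm_\pm^2+(1-x)m_R^2+ws}\right\rangle_{m_\pm,m_W},\\
f(z)&=\frac z2\int_0^1\!dx\,(1-2w)K(w,z),& g(z)&=\frac z2\int_0^1\!dx\,K(w,z).
\end{align}
The terms $T_Z$ and $B_Z$ follow from the photon terms on giving the internal photon a mass $m_Z$ and multiplying by ratios of couplings. These ratios are positive, and equal to $0.016$ and $0.03$ respectively \cite{full}. We now bound the three parts of Eq.~(\ref{amp}).

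\medskip\noindent{\it Top loops.} In $T_W$ the weight $(x-\frac13)(1+x)$ changes sign only at $x=\frac13$, and the factor multiplying it increases with $x$. Freezing that factor at $x=\frac13$ lowers the integral. Since the weight integrates to $\frac13$, it follows that $T_W>0$. Also $T_Z>0$, and $f$ and $g$ are increasing. Thus
\begin{equation}
T_\gamma+T_Z+T_W\ \ge\ T(M)\equiv\tfrac43\left[f(z)+g(z)\right],\qquad z=m_t^2/M^2 .
\label{top}
\end{equation}
The function $T(M)$ decreases with $M$, and $M^2T(M)$ increases. For $z<1/4$ it has the standard closed form
\begin{equation}
T=\frac{4z}3\left\{\frac{1-z}{b}\left[\ln^2r+4\,{\rm Li}_2(-r)+\frac{\pi^2}3\right]+\ln z+2\right\},\qquad b=\sqrt{1-4z},\quad r=\frac{1-b}{1+b}.
\label{closed}
\end{equation}

\medskip\noindent{\it Scalar loops.} The function $w/(m^2+ws)$ is concave in $w$, and $w$ has mean $1/6$. By Jensen's inequality its integral over $x$ is at most $1/(6m^2+s)$. Hence $B_\gamma\le\frac14v^2K(m_R^2,6\bar m^2)$. In $B_W$ we lower the scalar masses to $\bar m$ and $m_W$ to zero. The symmetry $x\leftrightarrow1-x$ then replaces $xw$ by $w/2$, and the same inequality applies. All three $B$'s are positive. So for $\delta\ge0$, where $m_R=M$,
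\begin{equation}
|B_\gamma+B_Z-B_W|\le B\equiv v^2\max\left\{\frac{1.05}4K(M^2,6\bar m^2),\ \frac{K(\bar m^2,6\bar m^2)}{32s_W^2}\right\}.
\label{bos}
\end{equation}
For $\delta<0$ one has $M^2\le m_R^2+m_h^2\le1.18\,m_R^2$, and the same bound holds with $1.18B$ in place of $B$.

\medskip\noindent{\it The remainder.} Let $L_f(m)=\ln(m^2/m_f^2)$. The one loop term and the lighter fermion loops with an internal photon are \cite{Ilisie,full}
\begin{equation}
\frac\pi{2\alpha}\sum_{\ell=\mu,\tau}c_\ell\,m_\ell^2\left[\frac{L_\ell(m_R)-\frac43}{m_R^2}-\frac{L_\ell(m_I)-\frac53}{m_I^2}\right]
+\sum_{i=c,b,\tau}\kappa\xi_i\,n_iQ_i^2\left[f\Big(\frac{m_i^2}{m_R^2}\Big)-\eta_i\,g\Big(\frac{m_i^2}{m_I^2}\Big)\right].
\label{rem}
\end{equation}
Here $c_\tau=\kappa^2|U_{\tau k}|^2$, $c_\mu=-\kappa\xi_\mu$, and $n_i$ and $Q_i$ are the number of colours and the charge. Still lighter fermions are negligible. At small $z$ one has $g=\frac z2(\ln^2z+\pi^2/3)$ and $f=g+z(\ln z+2)$. Exchange of a $Z$ changes each two loop term by less than 6\%.

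First set both neutral masses equal to $M$. Using $|\xi_i|\le\kappa$ and Eq.~(\ref{pmns}), the modulus of these terms is then at most $\kappa^2h_1(M)/M^2$, where
\begin{equation}
h_1=137+1.06\left[m_\tau^2(L_\tau-2)+\tfrac13m_b^2(L_b-2)+\tfrac43m_c^2(L_c^2-L_c+5.3)\right]\le28\,L_\tau .
\end{equation}
Next restore the mass $m_0$ of the lighter neutral scalar. Up to a sign, each of its terms has the form $h(m)/m^2$, with $h$ increasing and $h/m^2$ decreasing. Such a term changes by at most $h(m_0)(m_0^{-2}-M^{-2})=h(m_0)|\delta|v^2/(m_0^2M^2)$. The functions $h$ sum to at most $\kappa^2h_2$, where
\begin{equation}
h_2=408\left(L_\tau-\tfrac43\right)+2.4\left(L_\mu-\tfrac43\right)+0.53\sum_{i=c,b,\tau}n_iQ_i^2m_i^2\left(L_i^2+\frac{\pi^2}3\right)\le450\,L_\tau .
\end{equation}
Both $h_1$ and $h_2$ are convex in $L_\tau$, so these two inequalities need only be checked at the ends of the mass range. At 0.3 TeV, $(L_\tau,h_1,h_2)=(10.26,\,285,\,4050)$, and at 12 TeV they are $(17.64,\,489,\,7810)$.

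The lighter fermion loops with an internal $W$ are bounded in modulus by
\begin{equation}
\frac{\kappa^2}{16s_W^2}\left\{m_c^2\left[4L_c(m_\pm)+4L_c(m_W)-13\right]+m_\tau^2+\tfrac53m_b^2\right\}K(m_\pm^2,m_W^2)\le19\,\kappa^2K(\bar m^2,m_W^2).
\end{equation}
The charm and tau terms are Eqs.~(32) and (33) of Ref.~\cite{full}. The bottom term follows from Eq.~(22) of Ref.~\cite{Ilisie}, on dropping the quark masses in the denominator and using $\int_0^1|x-\frac13|dx=\frac5{18}$. Altogether $|{\cal A}_r|\le\kappa^2(E+|\delta|C)$, with
\begin{equation}
E=\frac{28\,L_\tau(M)}{M^2}+19\,K(\bar m^2,m_W^2),\qquad C=\frac{450\,v^2L_\tau(\bar m)}{M^2\bar m^2}.
\label{EC}
\end{equation}

\subsection{The condition for a cancellation}
By Eqs.~(\ref{key}) and (\ref{z7}), every term bounded above contains the factor $1+1/y$. After removing it, Eq.~(\ref{delta}) shows that the terms proportional to $\delta$ are at most
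\begin{equation}
\Lambda\left[(1-\rho)B+(1+\rho)C\right]\le\Lambda(B+C)\equiv\Delta .
\end{equation}
The last step uses $C<B$, which holds because $\Lambda M^2C<2.7\times10^4$ and $\Lambda M^2B>4.7\times10^4$. The case $\delta<0$ is included, since $1.18\lambda_h<\Lambda$.

If $pY\le1$, it follows that $|{\cal A}|\ge(1+1/y)\left[(1-pY)T-\Delta-YE\right]$. The limit (\ref{ak}) therefore requires
\begin{equation}
T-\Delta-a_k\ \le\ Y\,(pT+E).
\label{master}
\end{equation}
If $pY>1$ this inequality is trivially true. It is thus a necessary condition in all eighteen models, for every $\tan\beta$. The quantities $T$, $\Delta$ and $E$ depend only on $M$, and all three decrease with it.

Equation (\ref{master}) says that $Y\ge(T-\Delta-a_k)/(pT+E)$, and this ratio increases with $T$. On an interval of $M$ we may therefore evaluate $T$ at the upper end, and $\Delta$ and $E$ at the lower end. Table~\ref{tab:low} does this for $M\le1.3$ TeV, with the least favourable values $a_k=0.0314$ and $p=1.8\times10^{-3}$.

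\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$M$ (TeV) & $T\ge$ & $\Delta\le$ & $10^3E\le$ & $Y\ge$ & $M^2/M_*^2\le$\\
\hline
0.3 -- 0.4 & 1.33 & 0.83 & 3.80 & 75 & 20\\
0.4 -- 0.6 & 0.90 & 0.59 & 2.50 & 67 & 44\\
0.6 -- 0.8 & 0.67 & 0.38 & 1.51 & 95 & 77\\
0.8 -- 1.0 & 0.52 & 0.22 & 1.00 & 138 & 120\\
1.0 -- 1.3 & 0.38 & 0.08 & 0.53 & 221 & 202\\
\hline
\end{tabular}
\end{center}
\caption{Values of $Y$ required by $\mu\to e\gamma$. The last column is the tree level upper limit of Eq.~(\ref{Ymax}) for the smallest $M_*$.\label{tab:low}}
\end{table}

At $M=1.3$ TeV one finds $T=0.385$ and $\Delta=0.037$. Above this mass $M^2\Delta$ decreases while $M^2T$ increases, so $\Delta\le0.1\,T$. Up to 12 TeV one also has $M^2K(\bar m^2,m_W^2)\le10.1$, and hence $M^2E\le700$. Equation (\ref{master}) then implies
\begin{equation}
(0.9-pY)\,T(M)\le a_k+\frac{700\,Y}{M^2},\qquad 1.3\mbox{ TeV}\le M\le12\mbox{ TeV}.
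\label{heavy}
\end{equation}

Suppose now that $Y\le50$. This means $\tan\beta\ge1/7$ for $q=u,c,d,s$, and $\tan\beta\le7$ for $q=t,b$. Table~\ref{tab:low} excludes $M\le1.3$ TeV. At larger masses $pY\le0.09$ and $700Y/M^2\le0.054\,T$, so Eq.~(\ref{heavy}) gives
\begin{equation}
0.75\,T(M)\le a_k .
\label{first}
\end{equation}
In all eighteen models this requires $M>10$, $12$ and $6.5$ TeV for $k=1$, $2$ and $3$ respectively.

\subsection{Tree level processes}
It remains to treat $Y>50$. For every quark type except $s$ we show that in this region
\begin{equation}
Y\le\frac{M^2}{M_*^2},\qquad
M_*=\left\{\begin{array}{ll}420\sqrt{\zeta_k}\mbox{ GeV}&q=u,c,\\ 305\sqrt{\zeta_k}\mbox{ GeV}&q=t,b,\\ 130\mbox{ GeV}&q=d,\ \tan\beta\ge0.01 .\end{array}\right.
\label{Ymax}
\end{equation}

\medskip\noindent{\it Types $u$ and $c$.} Up to CP violating effects at the per mille level, $K_L$ couples to $I$ and not to $R$. The coupling is $\kappa|V_{qd}V_{qs}|f_Km_K^2/(\sqrt2v)$. Summing over the two final states,
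\begin{equation}
\Gamma(K_L\to\mu^\pm e^\mp)=\frac{m_K}{16\pi}\left(1-\frac{m_\mu^2}{m_K^2}\right)^2\left(\frac{\kappa^2\zeta_k|V_{qd}V_{qs}|f_Km_K^2m_\mu}{v^2m_I^2}\right)^2 .
\end{equation}
With $|V_{qd}V_{qs}|=0.218$, $f_K=0.156$ GeV and a lifetime of 51.2 ns, the branching ratio is $0.15\,(\kappa^2\zeta_k/m_I^2)^2$. The limit gives $\kappa^2\zeta_k\le m_I^2/420^2$. Since $Y\le\kappa^2$ and $m_I\le M$, Eq.~(\ref{Ymax}) follows.

\medskip\noindent{\it Types $t$ and $b$.} With the overlap integrals and capture rate of Ref.~\cite{KKO}, the coherent conversion ratio in gold is
\begin{equation}
{\rm CR}=416\,\left|0.189\,g_D+0.153\,g_S+0.097\,g_V\right|^2 .
\end{equation}
The dipole coefficient obeys ${\rm Br}(\mu\to e\gamma)=384\pi^2|g_D|^2$, so $0.189|g_D|<1.2\times10^{-9}$. Consequently $|0.153g_S+0.097g_V|<4.23\times10^{-8}$. After removing a common phase, the scalar coupling to nucleons and the vector coupling to protons are
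\begin{equation}
g_S=\frac{2\zeta_km_\mu m_N}{m_R^2}\sum_i\kappa\xi_if_i,\qquad
g_V=\frac\alpha{3\pi}\,\zeta_k\kappa^2|U_{\tau k}|^2\,\frac{m_\tau^2}{M^2}\left[L_\tau(M)+{\cal O}(1)\right].
\end{equation}
The sum runs over the six quarks, with $f_i=\langle N|m_i\bar q_iq_i|N\rangle/m_N$. The term $g_S$ comes from $R$ exchange. The term $g_V$ is the photon penguin obtained by closing the $\tau$ loop of the tree level interaction
\[
-\frac{(N_\ell)_{e\tau}(N_\ell)^*_{\mu\tau}}{v^2M^2}\,(\bar e_L\gamma^\alpha\mu_L)(\bar\tau_R\gamma_\alpha\tau_R).
\]
Only its sign is needed, and this is fixed by the large logarithm.

For the light quarks we allow $m_N(f_u+f_d+f_s)$ to lie between 70 and 130 MeV, a range that covers lattice and dispersive determinations \cite{sigma}. Each heavy quark has $f_i=\frac2{27}(1-f_u-f_d-f_s)$ \cite{SVZ}. In these models $\kappa\xi_i=(1+1/y)[(1-P_{ii})Y-1]$, with $P_{ii}<0.002$ for $i=u,d,s,c$. For $Y>50$ this gives
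\begin{equation}
\sum_i\kappa\xi_if_i\ge0.14\,Y-0.33\ge0.133\,Y .
\end{equation}
Thus $g_S$ and $g_V$ have the same sign, and $g_V$ may be dropped. We obtain $4.0\times10^{-3}\,\zeta_kY/m_R^2<4.23\times10^{-8}$, which implies Eq.~(\ref{Ymax}).

\medskip\noindent{\it Type $d$.} Exchange of $R$ and $I$ generates
\begin{equation}
{\cal H}=\frac{\kappa^2(V_{ud}V_{cd}^*)^2}{v^2}\left[-m_um_c\left(\frac1{m_R^2}+\frac1{m_I^2}\right)O_4+\frac{m_c^2}2\left(\frac1{m_I^2}-\frac1{m_R^2}\right)O_2\right],
\end{equation}
with $O_4=(\bar u_Lc_R)(\bar u_Rc_L)$ and $O_2=(\bar u_Lc_R)^2$. Because $m_u$ is small, we also keep the box diagram with top quarks. It generates $O_1=(\bar u_L\gamma^\alpha c_L)^2$, with a coefficient of modulus at most $\kappa^4|V_{ud}V_{cd}|^2p^2m_t^4/(32\pi^2v^4m_0^2)$.

At 3 GeV the matrix elements of $O_1$, $O_2$ and $O_4$ are $0.081$, $-0.156$ and $0.275$ GeV$^4$ \cite{Dlattice}, and $m_u=1.95$ MeV, $m_c=0.99$ GeV. Using the masses at this scale accounts for the leading order QCD running of the $O_4$ term, and we overestimate the other two terms by neglecting their further running.

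The $O_4$ term contributes at least $2.2\times10^{-10}\kappa^2/M^2$ to $|M_{12}^D|=|\langle{\cal H}\rangle|/(2m_D)$. The $O_2$ term has the same sign if $\delta\ge0$. If $\delta<0$, Eq.~(\ref{delta}) limits its relative size to
\[
\frac{m_c}{2m_u}\,\frac{0.156}{0.275}\,\frac{m_h^2}{y\,(m_R^2+m_I^2)}<\frac{13}y .
\]
The relative size of the box is below $2.1\times10^{-5}\kappa^2$. For $49<y\le10^4$ these two terms together remove at most 27\% of the first. Allowing a further 20\% for the hadronic inputs leaves $|M_{12}^D|>1.25\times10^{-10}\,Y/M^2$, which gives Eq.~(\ref{Ymax}).

\subsection{Mass bounds}
For $Y>50$ and $M\le1.3$ TeV, the last two columns of Table~\ref{tab:low} contradict each other. For larger $M$ we insert Eq.~(\ref{Ymax}) in Eq.~(\ref{heavy}) and find
\begin{equation}
\left(0.9-p\,\frac{M^2}{M_*^2}\right)T(M)\le a_k+\frac{700}{M_*^2}.
\label{second}
\end{equation}
This condition no longer involves $\tan\beta$. Its left side decreases with $M$ as long as it is positive. If the condition fails at some mass, it therefore fails at all smaller masses down to 1.3 TeV. Every allowed point with $M\le12$ TeV obeys either Eq.~(\ref{first}) or Eq.~(\ref{second}), and the latter gives the weaker bound in each case. Evaluating $T$ with Eq.~(\ref{closed}) yields Table~\ref{tab:result}, which is our main result.

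\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Quark type & Range of $\tan\beta$ & $\nu_1$ & $\nu_2$ & $\nu_3$\\
\hline
$u,c,d,s$ & $\ge1/7$ & {\bf 10} (17, 15) & {\bf 12} (13, 12) & {\bf 6.5} (32.8, 31.4)\\
$t,b$ & $\le7$ & {\bf 10} (17, 15) & {\bf 12} (13, 12) & {\bf 6.5} (32.8, 31.4)\\
\hline
$u,c$ & any & {\bf 6.5} (39, 36) & {\bf 8.0} (28.9, 28.4) & {\bf 4.0} (79, 76)\\
$t$ & any & {\bf 5.0} (57, 55) & {\bf 6.0} (44.3, 43.2) & {\bf 3.0} (118, 116)\\
$b$ & any & {\bf 2.3} (67, 55) & {\bf 2.6} (56, 44) & {\bf 1.5} (134, 116)\\
$d$ & $\ge0.01$ & {\bf 4.5} (60, 57) & {\bf 4.5} (60, 54) & {\bf 3.5} (89, 73)\\
\hline
\end{tabular}
\end{center}
\caption{Lower bounds on $M=\max(m_R,m_I)$ in TeV (bold). The brackets give $10^3$ times the left and right sides of the violated condition at that mass: Eq.~(\ref{first}) in the first two rows and Eq.~(\ref{second}) in the others.\label{tab:result}}
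\end{table}

By Eq.~(\ref{split}), the last four rows imply $m_\pm>2.9$ TeV for types $u$, $c$, $t$ and $d$, and $m_\pm>1.3$ TeV for type $b$.

If $m_R=m_I$, the same bounds hold when the new masses are only assumed to exceed 100 GeV. In this case $\delta=0$, so $\Delta$ can be set to zero in Eq.~(\ref{master}). For $100\mbox{ GeV}\le M\le2m_t$ one has $T\ge\frac43(\frac12+\ln2)>1.59$. Using $h_1=238$ at 100 GeV gives $E\le0.027$, so that $Y>52$. In the first three rows of Table~\ref{tab:low}, a lighter $H^\pm$ raises $E$ by at most $1.8\times10^{-3}$, and Eq.~(\ref{master}) gives $Y>140$. The other rows are unaffected because of Eq.~(\ref{split}). In every case the required $Y$ exceeds both 50 and $M^2/M_*^2$, as before.

Higher order corrections are not included. As an indication of their size, running the top mass up to a few TeV would lower $T$ by roughly a quarter. On the other hand, the positive term $T_W$ discarded in Eq.~(\ref{top}) is about $0.6\,T$ at these masses. We therefore expect the bounds to be conservative.

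\section{Conclusions}
In BGL models with charged lepton FCNC, the symmetry that fixes the $e\mu$ coupling also ties it to the top coupling. In the alignment limit, and for masses above 300 GeV, unitarity prevents the scalar loops from cancelling the resulting $\mu\to e\gamma$ amplitude at moderate $\tan\beta$. Tree level processes then exclude the extreme values of $\tan\beta$ at which a cancellation is possible. In fifteen models the lower limits of a few hundred GeV \cite{fit,Rebelo} are replaced by the limits of 1.5 to 8 TeV in Table~\ref{tab:result}. For $1/7\le\tan\beta\le7$ they exceed 6.5 TeV in all eighteen.

Some regions are not covered. We obtain no bound for type $s$ with $\tan\beta<1/7$, where the top coupling vanishes near $\tan\beta=0.04$, or for type $d$ with $\tan\beta<0.01$. We have not treated scalars below 300 GeV when $m_R\ne m_I$. Mixing between $H^0$ and $R$ introduces $W$ loops and further cancellations \cite{BBNR}, and lies outside our setting. The other eighteen BGL models conserve charged lepton flavour and are untouched by these bounds. Apart from the cases just listed, a BGL scalar found between 100 GeV and 1.3 TeV would have to belong to one of them.

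\end{document}
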